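\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\st}{\,:\,}
\newcommand{\rat}{\mathrm{rat}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
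\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Braun's formula for free sums of arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K_1,\dots,\K_m\subset\R^n$ be convex sets that form a free sum at a
common rational point. We determine exactly when the lattice-point generating
function of the cone over their convex hull is given by Braun's product
formula. The sets need not be polyhedral, rational, closed, or bounded. We
also express the criterion through extreme points of polar duals. This settles
the two problems left open by Beck, Jayawant, and McAllister. For compact
summands with rational spans, we find the leading term of the cumulative error
in the formula. It follows that the formula for the Ehrhart series either
holds in every degree or fails in a set of degrees of positive lower density.
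\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For convex sets $\K_1,\dots,\K_m\subset\R^n$ with $m\ge2$, write
\[
  \K=\K_1\oplus\dots\oplus\K_m\coloneqq\conv(\K_1\cup\dots\cup\K_m).
\]
The dilates of a convex set $\J\subset\R^n$ are the slices of
$\cone\J\coloneqq\{(sa,s)\st a\in\J,\ s\ge0\}$. We call the last coordinate of
$x\in\R^{n+1}$ its \emph{degree}, $\deg x$. The set of integer points in a set
$S$ is denoted by $S_\Z$, and $\sigma_S(\z)\coloneqq\sum_{x\in S_\Z}\z^x$ is
their formal generating function. When $\J$ is bounded, its \emph{Ehrhart
series} is $\Ehr_\J(t)\coloneqq\sigma_{\cone\J}(1,\dots,1,t)$.

Throughout the paper, $p\in\Q^n$ is a fixed point, $r$ is the least positive
integer with $rp\in\Z^n$, and
\[
  v\coloneqq(rp,r),
\]
a primitive vector of $\Z^{n+1}$. Put $V_i\coloneqq\lin\cone\K_i$ and
$V\coloneqq V_1+\dots+V_m$. We say that $\K$ is an \emph{affine free sum at
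$p$} if every $\K_i$ contains $p$ and
\begin{enumerate}
\item[(F1)] $V/\R v$ is the direct sum of the subspaces $V_i/\R v$,
\item[(F2)] $V_\Z=(V_1)_\Z+\dots+(V_m)_\Z$.
\end{enumerate}
For $m=2$, condition (F1) says that the two affine spans meet only at $p$, and
the notion is that of Beck, Jayawant, and McAllister \cite[Section 5]{BJM}.
A \emph{free sum} is an affine free sum at $p=0$ of sets with rational spans.
Our subject is the \emph{multivariate Braun equation}
\begin{equation}
\label{eq:multi}
  \sigma_{\cone\K}(\z)=(1-\z^v)^{m-1}\prod_{i=1}^m\sigma_{\cone\K_i}(\z),
\end{equation}
together with its specialization for bounded summands,
\begin{equation}
\label{eq:uni}
  \Ehr_\K(t)=(1-t^r)^{m-1}\prod_{i=1}^m\Ehr_{\K_i}(t).
\end{equation}

Braun \cite{Braun} proved \eqref{eq:uni} for the free sum of a reflexive
polytope and a lattice polytope having the origin in its relative interior.
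The exact condition for rational polytopes involves the \emph{polar dual}
\[
  \J^\vee\coloneqq\{\phi\in(\lin\J)^*\st\phi\le1\text{ on }\J\}
\]
of a convex set $\J\ni0$. Lattice points of $(\lin\J)^*$ are the functionals
that are integral on $(\lin\J)_\Z$.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{BJM}}]
\label{thm:BJM}
For a free sum $\K_1\oplus\K_2$ of rational polytopes, each of
\eqref{eq:multi} and \eqref{eq:uni} is equivalent to the condition that, for
$i=1$ or $i=2$, all vertices of $\K_i^\vee$ are lattice points.
\end{thm}

Bruns \cite[Section 3]{Bruns} obtained a corresponding criterion for normal
affine monoids, in terms of lattice heights over facets. His results cover
rational polytopes meeting at any rational point, and they allow several
summands. Stapledon \cite{Stapledon} computed the Ehrhart series of every free
sum of lattice polytopes by means of weighted $h^*$-polynomials. Both works
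stay within rational polyhedral geometry. For general convex sets, one of them
compact, \cite[Theorems 1.2 and 5.4]{BJM} give a sufficient condition for
\eqref{eq:multi}. That paper leaves two problems open. The first is whether
the condition is also necessary for arbitrary convex sets
\cite[Section 1 and Remark 5.5]{BJM}. The second is to describe it, when
$p\ne0$, through the summands rather than the cones over them
\cite[end of Section 5]{BJM}. We solve both.

We first restate the condition so that it makes sense without compactness. For
a convex set $\J\ni p$ and $x\in\R^{n+1}$, let
\[
  I_\J(x)\coloneqq\{\lambda\in\R\st x-\lambda v\in\cone\J\}.
\]
Call $\J$ \emph{saturated at $p$} if, for every lattice point $x\in\cone\J$,
the set $I_\J(x)$ has a largest element and that element is an integer. In
other words, a lattice point sliding in the direction $-v$ always leaves the
cone at a lattice point. For compact $\J$, this is precisely the hypothesis on
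lower lattice envelopes in \cite[Theorems 1.2 and 5.4]{BJM}.

\begin{thm}[proved in Section \ref{sec:conditions}]
\label{thm:main}
Let $\K_1\oplus\dots\oplus\K_m$ be an affine free sum at $p$ of arbitrary
convex sets. Then \eqref{eq:multi} holds if and only if at most one summand
fails to be saturated at $p$. If the summands are bounded, this condition is
also equivalent to \eqref{eq:uni}.
\end{thm}

For sets with rational affine spans, even the free-sum hypothesis is forced by
either equation (Proposition \ref{prop:forced}). Our second result identifies
the saturated sets.

\begin{thm}[proved in Section \ref{sec:duals}]
\label{thm:dual}
Let $\J\ni p$ be a compact convex set with rational affine span. Then $\J$ is
saturated at $p$ if and only if every extreme point $\phi$ of $(\J-p)^\vee$
satisfies
\begin{equation}
\label{eq:cong}
  \phi(a-sp)\in s+r\Z\qquad\text{for all }(a,s)\in(\lin\cone\J)_\Z .
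\end{equation}
For $p=0$, this says that the extreme points of $\J^\vee$ are lattice points.
For $\dim\J=n$, it says that every extreme point $\psi$ of $(r\J-rp)^\vee$ is
a lattice point with $\psi(rp)\equiv-1\pmod r$.
\end{thm}

Thus Theorem \ref{thm:BJM} is true for all compact convex sets, once
``vertices'' is read as ``extreme points''. The dual in question need not be a
polyhedron (Example \ref{exm:parabola}). Theorem \ref{thm:general} extends the
description to all convex sets. For rational polytopes, Theorem \ref{thm:dual}
is \cite[Proposition 3.2]{BJM} when $p=0$, and it amounts to Bruns's facet
condition in general. For $p=0$ in the relative interior of $\J$, it is
essentially Thurston's theorem on integer-valued norms
\cite[Theorem 2]{Thurston}.

Our third result measures the error when \eqref{eq:uni} fails. For a linear
functional $\ell$ on a rational subspace, let $\den\ell$ be the least positive
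integer $q$ such that $q\ell$ is integral on lattice points, with
$\den\ell=\infty$ if there is none. Let $\J\ni p$ be a compact convex set of
positive dimension with rational affine span. For each facet $\F$ of $\J$
(a face of codimension one) with $p\notin\F$, let $\ell_\F$ be the functional
on $\lin\cone\J$ that vanishes on $\cone\F$ and has $\ell_\F(v)=1$. Now choose
a point of $\J$ uniformly at random. The \emph{random denominator} of $\J$ is
$\den\ell_\F$ if the point lies in the pyramid $\conv(\F\cup\{p\})$, and it is
$\infty$ if the point lies in no such pyramid. (The pyramids overlap only in a
null set.) We agree that $1/\infty=0$ and that a least common multiple
involving $\infty$ is $\infty$.

\begin{thm}[proved in Section \ref{sec:error}]
\label{thm:error}
Let $\K=\K_1\oplus\dots\oplus\K_m$ be an affine free sum at $p$ of compact
convex sets of positive dimension with rational affine spans. Put $d=\dim\K$
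and
\[
  \sum_{k\ge0}\Delta_kt^k\coloneqq
  \Ehr_\K(t)-(1-t^r)^{m-1}\prod_{i=1}^m\Ehr_{\K_i}(t).
\]
Then $\Delta_k\ge0$, and
$(\Delta_0+\dots+\Delta_k)/k^d\to\kappa\vol\K$ as $k\to\infty$, where
\[
  \kappa\coloneqq\frac12\,\mathbb{E}\left[m-1-\sum_{i=1}^m\frac1{q_i}
  +\frac1{\lcm(q_1,\dots,q_m)}\right].
\]
Here $q_1,\dots,q_m$ are independent random denominators of the summands, and
volume is normalized so that the lattice $\{a-sp\st(a,s)\in V_\Z\}$ has
covolume~$1$. If \eqref{eq:uni} fails, then $\kappa>0$ and the set
$\{k\st\Delta_k>0\}$ has positive lower density.
\end{thm}

In particular, the estimate $\Delta_k=o(k^{d-1})$ already implies the exact
multivariate equation \eqref{eq:multi}.

Section \ref{sec:decomp} gives an exact expression for the difference between
the two sides of \eqref{eq:multi}. Section \ref{sec:conditions} decides when
this difference vanishes. Section \ref{sec:duals} treats polar duals, and
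Section \ref{sec:error} contains the asymptotic count.

\section{Decompositions of cones along a lattice direction}
\label{sec:decomp}

As in \cite[Section 2]{BJM}, we sort lattice points by the lines parallel to
$v$ on which they lie. These lines need not have a lowest point in the cone,
so we work with the sets $I_\J(x)$ in place of lower envelopes.

Let $\J\ni p$ be convex and let $\C=\cone\J$. Since $v\in\C$ and degrees on
$\C$ are nonnegative, $I_\J(x)$ is a nonempty interval, unbounded below and
bounded above, for each $x\in\C+\R v$. For $x,y\in\C+\R v$, $\lambda\in\R$,
and $c>0$, we have
\[
  I_\J(x+\lambda v)=I_\J(x)+\lambda,\quad
  I_\J(cx)=c\,I_\J(x),\quad
  I_\J(x)+I_\J(y)\subset I_\J(x+y).
\]
Hence the \emph{height} $h_\J(x)\coloneqq\sup I_\J(x)$ is a finite, concave,
positively homogeneous function on $\C+\R v$. Let
\[
  R(\J)\coloneqq\{b\in\C_\Z\st 1\notin I_\J(b)\}
\]
be the set of lattice points in the \emph{rind} $\C\setminus(\C+v)$. Every
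lattice point of $\C+\R v$ is uniquely $b+jv$ with $b\in R(\J)$ and $j\in\Z$,
and it lies in $\C$ exactly when $j\ge0$. Therefore
$\sigma_\C=\sigma_{R(\J)}\sum_{j\ge0}\z^{jv}$. Also, $\J$ is saturated at $p$
if and only if $I_\J(b)=(-\infty,0]$ for all $b\in R(\J)$.

For convex sets $\K_i\ni p$, we abbreviate $\cone\K_i$, $I_{\K_i}$,
$h_{\K_i}$, $R(\K_i)$ to $\C_i$, $I_i$, $h_i$, $R_i$. Note that
$\cone\K=\C_1+\dots+\C_m$. Whenever the product $\prod_i\sigma_{\C_i}$ has
finite coefficients, the preceding paragraph gives
\begin{equation}
\label{eq:rhs}
  (1-\z^v)^{m-1}\prod_{i=1}^m\sigma_{\C_i}(\z)
  =\sum_{b_1\in R_1,\dots,b_m\in R_m}\ \sum_{j\ge0}\z^{b_1+\dots+b_m+jv}.
\end{equation}
Under (F1), a point $b_1+\dots+b_m+jv$ with $b_i\in R_i$ and $j\in\Z$
determines each $b_i$ modulo $(\R v)_\Z=\Z v$. It therefore determines
$b_1,\dots,b_m$ and $j$. In that case the product does have finite
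coefficients, and the monomials on the right of \eqref{eq:rhs} are distinct.

\begin{lem}
\label{lem:additive}
If {\rm(F1)} holds and $x_i\in\C_i+\R v$ for each $i$, then
\[
  I_\K(x_1+\dots+x_m)=I_1(x_1)+\dots+I_m(x_m).
\]
\end{lem}

\begin{proof}
The right side is contained in the left because $\cone\K=\sum\C_i$. Conversely,
suppose that $\sum x_i-\lambda v=\sum y_i$ with $y_i\in\C_i$. By (F1),
$x_i-y_i=\lambda_iv$ for some real $\lambda_i$. Then $\lambda_i\in I_i(x_i)$
and $\lambda=\sum\lambda_i$.
\end{proof}

\begin{prop}
\label{prop:exact}
Let $\K$ be an affine free sum at $p$, and let
\[
  X\coloneqq\Bigl\{b_1+\dots+b_m-jv\st b_i\in R_i,\
  j\in\Z_{\ge1}\cap\bigl(I_1(b_1)+\dots+I_m(b_m)\bigr)\Bigr\}.
\]
Then
\[
  \sigma_{\cone\K}(\z)=(1-\z^v)^{m-1}\prod_{i=1}^m\sigma_{\C_i}(\z)
  +\sigma_X(\z).
\]
\end{prop}

\begin{proof}
Let $x\in(\cone\K)_\Z$. By (F2), $x=\sum x_i$ with $x_i\in(V_i)_\Z$. We also
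have $x=\sum y_i$ with $y_i\in\C_i$, so (F1) gives $x_i\in\C_i+\R v$. Hence
$x=\sum b_i-jv$ with $b_i\in R_i$ and $j\in\Z$, and we have seen that this
expression is unique. By Lemma \ref{lem:additive}, a point of this form lies
in $\cone\K$ if and only if $j\in\sum I_i(b_i)$. Every $j\le0$ qualifies, and
these values contribute \eqref{eq:rhs}. The remaining values contribute
$\sigma_X$.
\end{proof}

\section{Necessary and sufficient conditions for the Braun equations}
\label{sec:conditions}

To produce a point of $X$, it is enough that two of the intervals $I_i(b_i)$
reach $\frac12$. The same threshold appears in the arguments of \cite{BJM} and
\cite{Stapledon} for polytopes. Repeated doubling reaches it with no
assumption on the boundary of the set.

\begin{lem}
\label{lem:half}
If a convex set $\J\ni p$ is not saturated at $p$, then $\frac12\in I_\J(b)$
for some $b\in R(\J)$.
\end{lem}

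\begin{proof}
Choose $b_0\in R(\J)$ such that $I_\J(b_0)$ contains a positive number. Let
$\nu\ge0$ be the least integer with $2^{-\nu-1}\in I_\J(b_0)$. Then
$2^{-\nu}\notin I_\J(b_0)$, by minimality if $\nu\ge1$ and because
$b_0\in R(\J)$ if $\nu=0$. For the lattice point $b=2^\nu b_0\in\cone\J$, the
interval $I_\J(b)=2^\nu I_\J(b_0)$ contains $\frac12$ but not $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:exact}, equation \eqref{eq:multi} holds if and only if
$X$ is empty. For bounded summands, the two sides of \eqref{eq:uni} differ by
$\sum_{x\in X}t^{\deg x}$, so the same is true of \eqref{eq:uni}.

We have $I_i(b_i)\subset(-\infty,1)$ for all $b_i\in R_i$, and
$I_i(b_i)=(-\infty,0]$ if $\K_i$ is saturated. So if at most one summand is not
saturated, then $\sum I_i(b_i)\subset(-\infty,1)$ always, and $X$ is empty.

If two summands are not saturated, say $\K_1$ and $\K_2$, take $b_1$ and $b_2$
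from Lemma~\ref{lem:half}, and take $b_i=0\in R_i$ for $i>2$. Then
$1\in\sum I_i(b_i)$, so $b_1+b_2-v\in X$.
\end{proof}

We next show that, for sets with rational spans, nothing is lost by
considering only affine free sums.

\begin{prop}
\label{prop:forced}
Let $\K_1,\dots,\K_m$ be convex sets that contain $p$ and have rational affine
spans. Suppose that the product in \eqref{eq:multi} has finite coefficients
and \eqref{eq:multi} holds, or that the sets are bounded and \eqref{eq:uni}
holds. Then $\K$ is an affine free sum at $p$.
\end{prop}

\begin{proof}
A convex cone $\C$ with rational span has a lattice point $y$ in its relative
interior. For $x\in\lin\C$ and large integers $N$, we have $x+Ny\in\C$. Thus
\begin{equation}
\label{eq:differences}
  (\lin\C)_\Z=\C_\Z-\C_\Z .
\end{equation}

We first prove (F1). Assume \eqref{eq:multi}, and suppose that
$x_i\in(V_i)_\Z$ satisfy $\sum x_i\in\Z v$. By \eqref{eq:differences}, we can
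write $x_i\equiv b_i-b_i'\pmod{\Z v}$ with $b_i,b_i'\in R_i$. Then
$\sum b_i+jv=\sum b_i'+j'v$ for suitable integers $j,j'\ge0$. Since
\eqref{eq:rhs} equals $\sigma_{\cone\K}$, its coefficients are at most $1$.
Hence $b_i=b_i'$, and $x_i\in\Z v$ for all $i$. As the spaces $V_i$ are
rational, (F1) follows.

Assume instead \eqref{eq:uni}. If $\J$ is a nonempty bounded convex set with
rational affine span, the number of lattice points of degree at most $k$ in
$\cone\J$ has exact order $k^{\dim\J+1}$. So $\Ehr_\J(t)$ has exact order
$(1-t)^{-\dim\J-1}$ as $t\to1^-$. Comparing the two sides of \eqref{eq:uni}
gives $\dim\K=\sum\dim\K_i$, which is (F1).

Given (F1), the series \eqref{eq:rhs} is the generating function of the subset
$\sum(\C_i)_\Z$ of $(\cone\K)_\Z$. Either equation forces this subset to be
all of $(\cone\K)_\Z$. Now \eqref{eq:differences} yields (F2).
\end{proof}

\begin{rem}
For $p=0$ and nonempty sets, equation \eqref{eq:multi} also forces
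$0\in\K_i$ for all $i$. Indeed, if exactly $s$ of the sets contain the origin,
the coefficient of $z_{n+1}$ on the right is $s-m+1$. It must be nonnegative,
so $s\ge1$. The coefficient on the left is then $1$, so $s=m$.
\end{rem}

\section{Polar duals of saturated sets}
\label{sec:duals}

Saturation says, roughly, that the support function of the polar dual is
integral at lattice points. Edmonds and Giles \cite{EG} characterized the
rational polyhedra with this property. Compact convex sets are treated in
\cite{Thurston, Salle, CST}, and related results for convex functions appear
in \cite[Section 2]{Kedlaya} and \cite{KT}. Our duals may be unbounded and
non-polyhedral at the same time, since $p$ may lie on the boundary. We adapt
de la Salle's proof \cite{Salle} of Thurston's theorem, which is the source of
both the use of exposed points and the idea of the next lemma.

We write $\nabla f(u)$ for the derivative of $f$ at $u$, viewed as a linear
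functional.

\begin{lem}
\label{lem:linear}
Let $f$ be a concave, positively homogeneous function on a convex cone.
Suppose that $f$ is differentiable at an interior point $u$, and put
$\ell=\nabla f(u)$. Then $\ell(u)=f(u)$ and $\ell\ge f$. If $x_k-ku$ is
bounded as $k\to\infty$, then $f(x_k)-\ell(x_k)\to0$.
\end{lem}

\begin{proof}
Homogeneity gives $\ell(u)=f(u)$, and concavity then gives
$f(x)\le f(u)+\ell(x-u)=\ell(x)$. With $y_k=x_k-ku$, we have
\[
  f(x_k)=kf(u+y_k/k)=kf(u)+\ell(y_k)+o(1)=\ell(x_k)+o(1).\qedhere
\]
\end{proof}

We use the following standard facts from \cite{Rockafellar}.
\begin{enumerate}
\item[(C1)] A finite concave function on an open convex set is continuous, and
it is differentiable almost everywhere (Theorems 10.1 and 25.5).
\item[(C2)] A nonempty closed convex set containing no line is the sum of its
recession cone and the convex hull of its extreme points (Theorem 18.5). It is
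compact if its recession cone is trivial (Theorem 8.4).
\item[(C3)] Every extreme point of a closed convex set is a limit of exposed
points (Straszewicz's theorem, Theorem 18.6).
\item[(C4)] Every point of a convex set lies in the relative interior of some
face (Theorem~18.2).
\end{enumerate}

Let $\J\ni p$ be a convex set with rational affine span. Put $\C=\cone\J$,
$h=h_\J$, and $L=\lin\C$. Interiors are taken in $L$, and $L_\Z^*\subset L^*$
is the lattice dual to $L_\Z$. Define
\[
  \D\coloneqq\{\ell\in L^*\st\ell\ge0\text{ on }\C,\ \ell(v)=1\},\qquad
  \D_0\coloneqq\{\ell\in L^*\st\ell\ge0\text{ on }\C,\ \ell(v)=0\}.
\]
The formula
\begin{equation}
\label{eq:ellphi}
  \ell_\phi(a,s)\coloneqq\frac{s-\phi(a-sp)}{r}
\end{equation}
defines an affine bijection $\phi\mapsto\ell_\phi$ from $(\J-p)^\vee$ onto
$\D$. Condition \eqref{eq:cong} says exactly that $\ell_\phi\in L_\Z^*$.

The set $\D$ is nonempty, closed, and convex, and it contains no line because
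$\C$ spans $L$. Its recession cone $\D_0$ is the dual cone of $\C+\R v$. Hence
the interior $U$ of $\C+\R v$ is
\[
  U=\C^\circ+\R v=\{x\in L\st\psi(x)>0\text{ for all nonzero }\psi\in\D_0\}.
\]

\begin{lem}
\label{lem:inf}
We have $h(x)=\inf_{\ell\in\D}\ell(x)$ for all $x\in U$. If $\J$ is closed,
this holds for all $x\in\C+\R v$.
\end{lem}

\begin{proof}
Let $x\in\C+\R v$, so that all elements of $\D_0$ are nonnegative on
$x+\R v$. By the bipolar theorem, the infimum is the largest $\lambda_0$ with
$x-\lambda_0v\in\overline\C$. It remains to show that $x-\lambda v\in\C$ for
$\lambda<\lambda_0$. If $x\in U$, this point lies strictly between
$x-\lambda_0v$ and an interior point of $\C$, so it is in $\C$. If $\J$ is
closed, then every point of $\overline\C$ of positive degree is in $\C$, and
$x-\lambda v$ is such a point.
\end{proof}

\begin{prop}
\label{prop:extreme}
With the notation above, the following are equivalent:
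\begin{enumerate}[{\rm (a)}]
\item $h$ is integral on $U_\Z$,
\item $\nabla h(u)\in L_\Z^*$ for almost every $u\in U$,
\item every extreme point of $\D$ lies in $L_\Z^*$.
\end{enumerate}
If $\J$ is closed, they are also equivalent to
\begin{enumerate}
\item[{\rm (d)}] $h$ is integral on $\C_\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). Let $h$ be differentiable at $u\in U$ with derivative $\ell$, and
choose $x_k\in L_\Z$ with $x_k-ku$ bounded. For $e\in L_\Z$, the points $x_k$
and $x_k+e$ eventually lie in $U$. By Lemma \ref{lem:linear}, $\ell(e)$ is the
limit of the integers $h(x_k+e)-h(x_k)$. So $\ell\in L_\Z^*$, and (b) follows
from (C1).

Assume (b), and put $S=\D\cap L_\Z^*$. If $\ell=\nabla h(u)$, then $\ell(v)=1$,
and Lemma~\ref{lem:linear} gives $\ell(u)=h(u)$ and $\ell\ge h\ge0$ on $\C$. In
particular, $\ell\in\D$. Hence the concave function
$x\mapsto\inf_{\ell\in S}\ell(x)$, which is at least $h$ on $U$, equals $h$ on
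a dense subset of $U$. By continuity, it equals $h$ on all of $U$.

Now let $\ell_0$ be an exposed point of $\D$. Choose $x\in L$ with
$\ell(x)>\ell_0(x)$ for all other $\ell\in\D$. Taking $\ell=\ell_0+\psi$ with
$\psi\in\D_0\setminus\{0\}$ shows that $\psi(x)>0$. Thus $x\in U$, and
\[
  \inf_{\ell\in S}\ell(x)=h(x)=\ell_0(x).
\]
The closed convex set $\{\ell\in\D\st\ell(x)\le\ell_0(x)+1\}$ has trivial
recession cone. By (C2) it is compact, so it contains only finitely many
points of $S$. The infimum is therefore attained, which means that
$\ell_0\in S$. Since $L_\Z^*$ is closed, (C3) gives (c).

Assume (c), and let $x$ be a lattice point to which Lemma \ref{lem:inf}
applies. By (C2), $h(x)$ is the infimum of $\ell(x)$ over the extreme points
$\ell$ of $\D$. A finite infimum of integers is an integer. This proves (a),
and also (d) when $\J$ is closed. Finally, (d) implies (a) because
$U_\Z\subset\C_\Z+\Z v$.
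\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Since $\J$ is compact, $\C$ is closed, and $h(x)\in I_\J(x)$ for all $x\in\C$.
So saturation is condition (d) of Proposition \ref{prop:extreme}. By
\eqref{eq:ellphi}, condition (c) is the stated condition on $(\J-p)^\vee$.

If $p=0$, then $r=1$, and \eqref{eq:cong} says that $\phi$ is integral on
$(\lin\J)_\Z$. If $\dim\J=n$, the extreme points of $(r\J-rp)^\vee$ are the
functionals $\psi=\phi/r$. Testing \eqref{eq:cong} on the standard basis of
$\Z^{n+1}$ gives the conditions $\psi(\Z^n)\subset\Z$ and
$-\psi(rp)\in1+r\Z$.
\end{proof}

\begin{exm}
Take $\J=[\frac14,\frac34]$ and $p=\frac12$. It is observed in
\cite[Example 5.10]{BJM} that $\J$ is not saturated at $p$, although
$(2\J-1)^\vee=[-2,2]$ is a lattice polytope. Theorem \ref{thm:dual} supplies
the missing condition: the vertices of the dual must be odd.
\end{exm}

If $p$ is in the relative interior of $\J$, then $(\J-p)^\vee$ is compact and
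has only finitely many points satisfying \eqref{eq:cong}. A saturated set as
in Theorem \ref{thm:dual} is then a rational polytope. At a boundary point,
this is no longer so.

\begin{exm}
\label{exm:parabola}
Let
\[
  \J=\{(x,y)\in\R^2\st y\le1\text{ and }jx-j^2y\le1\text{ for all }j\in\Z\}.
\]
This set contains $0$, and it is compact because its points satisfy
$0\le y\le1$ and $|x|\le1+y$. For $p=0$, the height of $(x,y,s)\in\cone\J$ is
the infimum of $s-y$ and the numbers $s-jx+j^2y$. So $\J$ is saturated at $0$.
The points $(2/j,1/j^2)$ with $j\ne0$ all lie on the boundary of $\J$ and on
one parabola. Hence $\J$ is not a polygon, and $\J^\vee$ is not a polyhedron.
\end{exm}

For sets that are not closed, faces must be examined separately. Given a
convex set $\J\ni p$, put $\J^\rat\coloneqq\J\cap\aff(\J\cap\Q^n)$. This is a
convex set with rational affine span.

\begin{thm}
\label{thm:general}
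An arbitrary convex set $\J\ni p$ is saturated at $p$ if and only if
\begin{enumerate}[{\rm (i)}]
\item every ray from $p$ with rational direction meets $\J$ in a compact set,
and
\item for every face $\F$ of $\J$ containing $p$, including $\J$ itself, the
extreme points of $(\F^\rat-p)^\vee$ satisfy \eqref{eq:cong} with $\F^\rat$ in
place of $\J$.
\end{enumerate}
If $\J$ is closed, it suffices to take $\F=\J$ in {\rm(ii)}.
\end{thm}

\begin{proof}
Let $x=(a,s)\in(\cone\J)_\Z$ with $x\notin\R v$. Then $\lambda\in I_\J(x)$ if
and only if $s-\lambda r>0$ and $p+(a-sp)/(s-\lambda r)\in\J$. So $I_\J(x)$ has
a largest element exactly when the ray from $p$ with direction $a-sp$ meets
$\J$ in a compact set. Every ray from $p$ with rational direction that meets
$\J\setminus\{p\}$ arises in this way. Also $I_\J(jv)=(-\infty,j]$. Thus (i)
says that $h_\J(x)\in I_\J(x)$ for all $x\in(\cone\J)_\Z$. It remains to show
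that (ii) holds if and only if $h_\J$ is integral on $(\cone\J)_\Z$.

Let $\F\ni p$ be a face of $\J$, and let $x\in\cone\F$. If $\lambda>0$ and
$x-\lambda v\in\cone\J$, then writing $x=(x-\lambda v)+\lambda v$ shows that
$x-\lambda v\in\cone\F$. So $h_\F=h_\J$ on $\cone\F$. Moreover, $\cone\F^\rat$
is the intersection of $\cone\F$ with a subspace that contains
$(\cone\F)_\Z$, and in particular $v$. Therefore
\[
  h_{\F^\rat}=h_\J\quad\text{on }\cone\F^\rat .
\]
If $h_\J$ is integral on lattice points, then (ii) follows from
Proposition \ref{prop:extreme} applied to $\F^\rat$.

Conversely, assume (ii), and let $x\in(\cone\J)_\Z$ be nonzero. Then $x+v$ is a
positive multiple of $(y,1)$, where $y$ is a rational point in the relative
interior of a (possibly degenerate) segment in $\J$ with endpoint $p$. By
(C4), some face $\F$ has $y$ in its relative interior, and this face contains
$p$. Being rational, $y$ is also in the relative interior of $\F^\rat$. So
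$x+v$ is in the relative interior of $\cone\F^\rat$, and
Proposition~\ref{prop:extreme} shows that $h_\J(x)=h_{\F^\rat}(x+v)-1$ is an
integer.

If $\J$ is closed, then so is $\J^\rat$, and the cones over the two sets have
the same lattice points. The last assertion therefore follows from the
equivalence of (c) and (d) for $\J^\rat$.
\end{proof}

\section{The size of the error in the Braun equation}
\label{sec:error}

For compact summands, a point of $X$ arises from a carry when the heights
$h_i$ are added. To count carries, we need the average fractional part of a
height. For lattice polytopes and $p=0$, the relevant distribution is given by
a formula in \cite{Stapledon}. In general only facets produce a bias, much as
in the lattice-point estimates of Betke and B\"or\"oczky \cite{BB}. We write
$\{\lambda\}=\lambda-\lfloor\lambda\rfloor$.

\begin{lem}
\label{lem:mean}
Let $f$ be a finite, concave, positively homogeneous function on a convex cone
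$\Gamma\subset\R^d$ with nonempty interior. Put $q(u)=\den\nabla f(u)$
wherever the derivative exists.
\begin{enumerate}[{\rm (a)}]
\item For almost every $u$ with $q(u)<\infty$, the function $f$ agrees with
$\nabla f(u)$ on a neighborhood of $u$.
\item For every compact convex set $B\subset\Gamma$ with nonempty interior,
\[
  \lim_{k\to\infty}\frac1{k^d}\sum_{x\in(kB)_\Z}\{f(x)\}
  =\frac12\int_B\Bigl(1-\frac1{q(u)}\Bigr)\,du .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell=\nabla f(u)$, then $f\le\ell$ by Lemma \ref{lem:linear}, so the set
where $f=\ell$ is convex. This set contains $u$, and its boundary has measure
zero. There are only countably many $\ell$ with finite denominator, so (a)
follows.

For (b), let $\theta=\{f\}$ on $\Gamma$ and $\theta=0$ elsewhere, and put
$\mu(u)=\frac12(1-1/q(u))$. For a positive integer $M$, let
$Q_M=\{0,\dots,M-1\}^d$ and
\[
  \theta_M(x)=M^{-d}\sum_{e\in Q_M}\theta(x+e).
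\]
Only $O(k^{d-1})$ unit lattice cubes lie within a fixed distance of the
boundary of $kB$. Hence, for fixed $M$,
\begin{equation}
\label{eq:smoothing}
  \frac1{k^d}\sum_{x\in(kB)_\Z}\theta(x)
  =\int_B\theta_M(\lfloor ku\rfloor)\,du+O(1/k),
\end{equation}
where the floor is taken in each coordinate. Define
\[
  \epsilon_M(u)=\limsup_{k\to\infty}
  \bigl|\theta_M(\lfloor ku\rfloor)-\mu(u)\bigr|\le1 .
\]
We claim that $\epsilon_M(u)\to0$ as $M\to\infty$, for almost every $u\in B$.
Write $\ell=\nabla f(u)$, $q=q(u)$, and $x_k=\lfloor ku\rfloor$.

Suppose that $q<\infty$. By (a), we may assume that $f=\ell$ near $u$. Then
$f(x_k+e)=\ell(x_k+e)$ for all $e\in Q_M$, once $k$ is large. On each cube of
$q^d$ lattice points, $\{\ell\}$ takes the values $0,\frac1q,\dots,\frac{q-1}q$
equally often, so its mean is $\mu(u)$. Disjoint cubes of this kind cover all
but a fraction at most $dq/M$ of $x_k+Q_M$. Thus $\epsilon_M(u)\le dq/M$.

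Suppose that $q=\infty$. The discrepancy of a finite family in $\R/\Z$ is the
supremum, over all arcs, of the difference in absolute value between the
length of the arc and the proportion of the family in it. Some coefficient
$\alpha$ of $\ell$ is irrational, and the family $(\ell(e))_{e\in Q_M}$ is a
union of translates of $(j\alpha)_{0\le j<M}$. By Weyl's equidistribution
theorem, its discrepancy $\delta_M$ tends to $0$. Lemma \ref{lem:linear} gives
\[
  f(x_k+e)=\ell(x_k)+\ell(e)+o(1)\qquad(e\in Q_M).
\]
Translation preserves discrepancy, and moving each point by at most $\eta$
increases it by at most $2\eta$. So the family $(f(x_k+e))_{e\in Q_M}$ has
discrepancy at most $\delta_M+o(1)$. The mean of its fractional parts is the
integral over $s\in[0,1]$ of the proportion of them exceeding $s$. This mean is
therefore within $\delta_M+o(1)$ of $\frac12$, and $\epsilon_M(u)\le\delta_M$.
The claim is proved.

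By \eqref{eq:smoothing} and Fatou's lemma,
\[
  \limsup_{k\to\infty}\Bigl|\frac1{k^d}\sum_{x\in(kB)_\Z}\theta(x)
  -\int_B\mu\Bigr|\le\int_B\epsilon_M .
\]
The right side tends to $0$ as $M\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
By Proposition \ref{prop:exact}, $\Delta_k$ is the number of points of degree
$k$ in $X$. In particular, $\Delta_k\ge0$.

\emph{Step 1: coordinates.} Since $v$ is primitive, there is an integral linear
functional $\chi$ on $\R^{n+1}$ with $\chi(v)=1$. Put $W_i=V_i\cap\ker\chi$ and
$W=V\cap\ker\chi$. Apply the projection $x\mapsto x-\chi(x)v$ to (F1) and (F2).
This shows that $W$ is the direct sum of the $W_i$ and that $W_\Z$ is the
direct sum of the $(W_i)_\Z$. We write $w=w_1+\dots+w_m$ accordingly, and we
normalize volumes by these lattices. Let $\Gamma_i=W_i\cap(\C_i+\R v)$ and
$\Gamma=\sum\Gamma_i$. Lemma \ref{lem:additive} gives
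$h_\K(w)=\sum h_i(w_i)$ on $\Gamma$.

The cones $\C_i$ are closed, so all heights are attained. The lowest point of
$\C_i$ on the line $w_i+\R v$ has degree $g_i(w_i)\coloneqq\deg w_i-rh_i(w_i)$.
The lowest point of $\cone\K$ on $w+\R v$ has degree
$g(w)\coloneqq\sum g_i(w_i)$. Let
\[
  B_i=\{w_i\in\Gamma_i\st g_i(w_i)\le1\},\qquad
  B=\{w\in\Gamma\st g(w)\le1\}.
\]
Put $\pi(a,s)=a-sp$. The point of degree $1$ on $w+\R v$ is $(p+\pi(w),1)$.
Hence $\pi$, which is injective on $W$, maps $B_i$ onto $\K_i-p$ and $B$ onto
$\K-p$. It maps $W_\Z$ onto the lattice in the theorem, so $\vol B=\vol\K$.

\emph{Step 2: counting carries.} Every point of $X$ lies on exactly one line
$w+\R v$ with $w\in\Gamma_\Z$. For such a $w$, the element of $R_i$ on
$w_i+\R v$ is $b_i=w_i-\lfloor h_i(w_i)\rfloor v$, and the largest element of
$I_i(b_i)$ is $\{h_i(w_i)\}$. So the number of points of $X$ on $w+\R v$ is
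\[
  c(w)=\Bigl\lfloor\sum_{i=1}^m\{h_i(w_i)\}\Bigr\rfloor
  =\sum_{i=1}^m\{h_i(w_i)\}-\{h_\K(w)\}.
\]
These points have height less than $m$ in $\cone\K$, so their degrees lie in
$[g(w),g(w)+mr)$. Consequently, for $k>mr$,
\[
  \sum_{w\in((k-mr)B)_\Z}c(w)\le\Delta_0+\dots+\Delta_k
  \le\sum_{w\in(kB)_\Z}c(w).
\]
Let $q_i(w)=\den\nabla h_i(w_i)$. The derivative takes the value $1$ at $v$, so
its denominator is the same on $V_i$ as on $W_i$. Because $W_\Z$ is the direct
sum of the $(W_i)_\Z$, the derivative of $h_\K$ at $w$ has denominator
$\lcm(q_1(w),\dots,q_m(w))$. Apply Lemma~\ref{lem:mean}(b) on $\Gamma$ to
$h_\K$ and to each function $w\mapsto h_i(w_i)$. The result is
\begin{equation}
\label{eq:integral}
  \lim_{k\to\infty}\frac{\Delta_0+\dots+\Delta_k}{k^d}
  =\int_B\Phi\bigl(q_1(w),\dots,q_m(w)\bigr)\,dw,
\end{equation}
where
\[
  \Phi(q_1,\dots,q_m)=\frac12\Bigl(m-1-\sum_{i=1}^m\frac1{q_i}
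  +\frac1{\lcm(q_1,\dots,q_m)}\Bigr).
\]

\emph{Step 3: the distribution of the denominators.} Let $d_i=\dim\K_i$, and
let $A_i\subset\Gamma_i$ be measurable sets invariant under positive scaling.
The part of $A_i$ where $g_i\le s$ has volume $s^{d_i}\vol(A_i\cap B_i)$.
Integrating over the simplex $s_1+\dots+s_m\le1$, $s_i\ge0$, gives
\[
  \vol\bigl(B\cap(A_1+\dots+A_m)\bigr)
  =\frac{d_1!\cdots d_m!}{d!}\prod_{i=1}^m\vol(A_i\cap B_i).
\]
Now $q_i(w)$ depends only on the direction of $w_i$. So for $w$ uniform in $B$,
the variables $q_i(w)$ are independent, and each is distributed as if $w_i$
were uniform in $B_i$.

Let $\F\not\ni p$ be a facet of $\K_i$, and let $w_i\in B_i$. Then
$h_i(w_i)=\ell_\F(w_i)$ if and only if $w_i-h_i(w_i)v\in\cone\F$, that is, if
and only if $p+\pi(w_i)\in\conv(\F\cup\{p\})$. So $q_i=\den\ell_\F$ in the
interior of this pyramid. Conversely, suppose that $h_i$ agrees with
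$\ell=\nabla h_i(w_i)$ near $w_i$. Then $\ell$ is nonnegative on $\C_i$ and
vanishes on a $d_i$-dimensional subset of $\C_i$. Hence $\ell=\ell_\F$ for a
facet $\F\not\ni p$, and $p+\pi(w_i)$ lies in its pyramid. By
Lemma~\ref{lem:mean}(a), $q_i=\infty$ almost everywhere outside the pyramids.
Thus $q_i$ is distributed as the random denominator of $\K_i$, and
\eqref{eq:integral} equals $\kappa\vol\K$.

\emph{Step 4: positivity.} Suppose that exactly $s$ arguments of $\Phi$ exceed
$1$. If $s\le1$, then $\Phi=0$. If $s\ge3$, then
$\Phi\ge\frac12(s-1-\frac s2)\ge\frac14$. If $s=2$, call these arguments $q$
and $q'$. Then $\Phi=\frac14$ when $q=q'=2$, and otherwise
$\Phi\ge\frac12(1-\frac1q)(1-\frac1{q'})\ge\frac16$. Therefore
\begin{equation}
\label{eq:sixth}
  \kappa\ge\tfrac16\Pr(\text{at least two of the $q_i$ exceed }1).
\end{equation}
If \eqref{eq:uni} fails, then two summands are not saturated, by
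Theorem \ref{thm:main}. For each of them, condition (b) of
Proposition \ref{prop:extreme} fails. Since $\nabla h_i$ is invariant under
positive scaling and under translation along $v$, this means that
$\Pr(q_i>1)>0$. By independence, $\kappa>0$.

Finally, each line $w+\R v$ contains only one point of degree $k$, so
\[
  \Delta_k\le\bigl|(kB)_\Z\bigr|-\bigl|((k-mr)B)_\Z\bigr|=O(k^{d-1}).
\]
When $\kappa>0$, the sum $\Delta_0+\dots+\Delta_k$ has exact order $k^d$. For
all large $k$, the number of its nonzero terms is then at least a fixed
positive multiple of $k$.
\end{proof}

\begin{exm}
Let $m=2$, and put $\rho_i=\Pr(q_i>1)$. By \eqref{eq:sixth} and the bound
$\Phi\le\frac12$,
\[
  \tfrac16\rho_1\rho_2\le\kappa\le\tfrac12\rho_1\rho_2 .
\]
Both constants are optimal. The free sum of $[-2,2]$ and $[-3,3]$ has
$(q_1,q_2)=(2,3)$ and $\kappa=\frac16$. The free sum in $\R^4$ of two unit
discs centered at the origin has $q_1=q_2=\infty$ and $\kappa=\frac12$. Its
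volume is $\pi^2/6$, so $\Delta_0+\dots+\Delta_k\sim\pi^2k^4/12$.
\end{exm}

\begin{exm}
Consider $\K_1=[0,1]\times\{0\}$ and $\K_2=\{\frac13\}\times[-1,1]$, as in
\cite[Example~5.7]{BJM}. Here $v=(1,0,3)$ and $q_2=3$, while $q_1$ equals $1$
with probability $\frac13$ and $2$ with probability $\frac23$. Thus
$\kappa=\frac19$. The normalized volume is $3$, so
$\Delta_0+\dots+\Delta_k\sim k^2/3$.
\end{exm}

\begin{rem}
Neither the averaging nor the compactness can be removed from
Theorem \ref{thm:error}. For the free sum of two copies of
$[-\frac25,\frac25]$, the set $X$ consists of the points
$(a,b,\frac52(|a|+|b|))$ with $a$ and $b$ odd. So $\Delta_{5j}=4j$, and all
other $\Delta_k$ vanish. For the free sum of two copies of
$[-1,1]^2\setminus\{(1,1)\}$, the set $X$ consists of the points
$(i,i,j,j,i+j+1)$ with $i,j\ge1$. So $\Delta_k=k-2$ for $k\ge2$, and the
equation fails although $\Delta_k=o(k^{d-1})$.
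\end{rem}

\end{document}
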